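\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\numberwithin{equation}{section}

\newcommand{\C}{\mathcal{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathbb{D}}
\DeclareMathOperator{\dist}{dist}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title[The Khinchin-Ostrowski property by the maximum principle]
{The Khinchin-Ostrowski property by the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Malman has shown that every $h$-Beurling-Carleson set of positive measure
has the Khinchin-Ostrowski property with respect to the majorant
$\exp\big(h(1-|z|)/(1-|z|)\big)$, however slowly $h$ decays at the origin.
His proof, like the earlier one of Khrushchev, rests on an estimate of the
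harmonic measure of a Privalov-type domain. We give a short proof which uses
neither this harmonic measure nor conformal mappings. We place a Poisson
kernel at each endpoint of each complementary interval and apply the maximum
principle once. We also give a short derivation of Malman's application to
one-sided decay of Fourier coefficients.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main result}
Let $\D$ be the unit disk, $\T$ its boundary, and $m$ the normalized Lebesgue
measure on $\T$. This note concerns the passage of smallness from a closed set
$E\subset\T$ into $\D$, for analytic polynomials of restricted growth. The
restriction is given by a non-decreasing function $h:(0,2\pi]\to[0,\infty)$
through the majorant
\[
\lambda_h(1/t):=\exp\big(h(t)/t\big),\qquad 0<t\le 1.
\]
If $h$ is given only on $(0,1]$, we continue it as a constant.

\begin{defn}[\textbf{Khinchin-Ostrowski property}]\label{D:KO}
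The pair $(\lambda_h,E)$ has the Khinchin-Ostrowski property if $p_n(z)\to0$
for all $z\in\D$ whenever $(p_n)_n$ is a sequence of analytic polynomials
such that
\begin{enumerate}[(i)]
\item $|p_n(z)|\le C\lambda_h\big(\frac1{1-|z|}\big)$ in $\D$, with $C$
independent of $n$,
\item $\int_E|p_n|\,dm\to0$.
\end{enumerate}
\end{defn}

Write $\C(E)$ for the family of components of $\T\setminus E$, and $|\ell|$
for the length of an interval $\ell$. The closed set $E$ is called an
\textit{$h$-Beurling-Carleson set} if
\begin{equation}\label{E:BC}
\sum_{\ell\in\C(E)}h(|\ell|)<\infty.
\end{equation}
Our purpose is to give a simple proof of the following theorem of Malman
\cite{Mal}.

\begin{thm}\label{T:Main}
Let $h$ be non-negative and non-decreasing.
\begin{enumerate}[(a)]
\item If $E$ is an $h$-Beurling-Carleson set with $m(E)>0$, then
$(\lambda_h,E)$ has the Khinchin-Ostrowski property.
\item If $h(t)\to0$ as $t\to0+$, then there is a set $E$ as in (a) which
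contains no intervals.
\end{enumerate}
\end{thm}

This contains both the main theorem of \cite{Mal} and the more precise form
stated after it. It is assumed there, in addition, that $h$ is continuous,
that $h(t)/t$ is decreasing, and that $h(t)/t\to\infty$ as $t\to0+$. Our
argument makes no use of these assumptions.

\subsection{Earlier proofs}
Khrushchev \cite[Theorem 3.1]{Khr}, building on work of Kegejan, proved the
conclusion of (a) under the condition
$\sum_\ell\int_0^{|\ell|}h(t)\,dt/t<\infty$. This excludes, for instance, an
$h$ which behaves like $1/\log(1/t)$ near $0$. Malman's theorem covers the
remaining cases, and so reaches the threshold: if $h$ is a positive constant,
then a closed set without intervals never has the property (see
\cite[Section 1.1]{Mal}).

Both proofs integrate $\log|p_n|$ against the harmonic measure of a domain in
$\D$ whose boundary is rectifiable and meets $\T$ along $E$. The integral over
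$E$ is treated with the theorem of F. and M. Riesz on rectifiable boundaries
and an argument of Egorov type. The main work is to bound the integral over
the rest of the boundary. In \cite{Mal} this is done by cutting the disk along
hyperbolic geodesics, reducing to one geodesic by subordination, computing
with the Joukowski map and a distortion estimate, and summing over dyadic
subarcs. The proof below needs none of these steps.

\subsection{The technique: an explicit barrier}
The Poisson kernel with pole at $a\in\T$ has size $1/(1-|z|)$ on the sides of
a Stolz angle at $a$. Hence a point mass of size $h(|\ell|)$ at each endpoint
of $\ell$ is enough to dominate $\log\lambda_h$ along the tent over $\ell$,
and \eqref{E:BC} says precisely that these masses have a finite sum. Adding
$|\ell|$ to each mass, we get a harmonic function $H$ which exceeds
$1+\log\lambda_h$ along all the tents. Since $H$ comes from a singular
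measure, it is nevertheless small near almost every point of $E$. The theorem
follows from the maximum principle for $|p_n|e^{-NH}$, with $N$ large.

The devices that we combine are classical. Our domain is the usual Privalov
domain, or Korenblum star \cite{Kor}, and its use in this problem goes back to
Kegejan and Khrushchev. Damping a function of radial growth on such a domain
by a Carleson-type auxiliary function is familiar from the study of invariant
subspaces; see \cite[Section 3]{Lim}, which develops a method from \cite{BBC}.
Raising an auxiliary function to a high power is the quenching method of
Carleman, Goluzin and Krylov \cite[Chapter 1]{Aiz}. The point of this note is
that one atomic singular inner function, of modulus $e^{-H}$, does both the
damping and the quenching.

Besides elementary properties of Poisson integrals, the proof of
Theorem~\ref{T:Main} uses three textbook facts.
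\begin{itemize}
\item \textit{The maximum principle} \cite[Theorem 2.3.1]{Ran}. A subharmonic
function on a bounded open set, whose upper limit at every boundary point is
at most $M$, is at most $M$ throughout the set.
\item \textit{Fatou's theorem} \cite[Chapter 11]{Rud}. The Poisson integral of
a finite singular measure on $\T$ has radial limit $0$ almost everywhere.
\item \textit{Vitali's theorem}. A locally bounded sequence of analytic
functions in $\D$ which tends to $0$ on a non-empty open subset tends to $0$
in all of $\D$.
\end{itemize}

\subsection{An application: one-sided spectral decay}
Let $c>0$. If a non-zero $f\in L^1(\T)$ satisfies
$|\widehat f(n)|=\mathcal O(e^{-c\sqrt n})$ as $n\to+\infty$, then $\log|f|$
is integrable on some interval (see \cite[Section 1.4]{Mal}). The second
result of \cite{Mal} is that $c$ cannot be replaced by a sequence tending to
$0$. We include a short proof of this as well.

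\begin{thm}\label{T:Fourier}
Let $(c_n)_{n\ge1}$ be positive numbers tending to $0$. There is a non-zero
$f\in L^\infty(\T)$ which vanishes outside a closed set containing no
intervals, and which satisfies $|\widehat f(n)|\le\exp(-c_n\sqrt n)$ for all
$n\ge1$.
\end{thm}

\subsection{Outline}
The barrier is constructed in Section~\ref{S:Barrier}.
Theorem~\ref{T:Main} is proved in Section~\ref{S:Proof}, and
Theorem~\ref{T:Fourier} in Section~\ref{S:Fourier}.

\section{Poisson kernels at the corners of a Privalov domain}
\label{S:Barrier}

\subsection{The domain}
Fix an $h$-Beurling-Carleson set $E$ with $m(E)>0$. With $\dist$ denoting
Euclidean distance, put
\[
\Omega:=\{z\in\D:\dist(z,E)<2(1-|z|)\}.
\]
This open set contains the radius $\{r\zeta:0\le r<1\}$ for each $\zeta\in E$.
By continuity, $\dist(z,E)=2(1-|z|)$ on $\partial\Omega$. In particular,
$\partial\Omega\cap\T\subset E$.

\subsection{The barrier}
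Let $a_\ell,b_\ell$ be the endpoints of $\ell\in\C(E)$, and define
\[
H(z):=4\sum_{\ell\in\C(E)}\big(|\ell|+h(|\ell|)\big)
\bigg(\frac{1-|z|^2}{|z-a_\ell|^2}+\frac{1-|z|^2}{|z-b_\ell|^2}\bigg),
\qquad z\in\D.
\]
By \eqref{E:BC}, this is the Poisson integral of a finite, non-negative,
atomic measure. So $H$ is harmonic and non-negative in $\D$.

\begin{lem}\label{L:Barrier}
If $z\in\partial\Omega\cap\D$ and $t=1-|z|$, then $H(z)\ge1+h(t)/t$.
\end{lem}

\begin{proof}
We have $z\ne0$, since $0\in\Omega$. The point $\zeta=z/|z|$ satisfies
$|z-\zeta|=t<2t=\dist(z,E)$, so it lies in some $\ell\in\C(E)$. The distance
from $z$ to a point of $\T$ increases with the angle between that point and
$\zeta$. Therefore $\dist(z,E)$ is attained at an endpoint $a$ of $\ell$, and
\[
|z-a|=2t,\qquad |\ell|\ge|\zeta-a|\ge|z-a|-|z-\zeta|=t.
\]
Keep only the kernel at $a$ in the term of $H$ corresponding to $\ell$. As $h$
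is non-decreasing and $1-|z|^2\ge t$, we get
\[
H(z)\ge4\big(t+h(t)\big)\frac{t}{(2t)^2}=1+\frac{h(t)}t.\qedhere
\]
\end{proof}

\section{Propagation of smallness into the disk}
\label{S:Proof}

\subsection{An application of the maximum principle}

\begin{prop}\label{P:Estimate}
Let $p$ be an analytic polynomial satisfying the bound (i) of
Definition~\ref{D:KO}. For all $N\ge1$ and $z\in\Omega$,
\begin{equation}\label{E:Estimate}
|p(z)|e^{-NH(z)}\le Ce^{-N}+\frac2{1-|z|}\int_E|p|\,dm.
\end{equation}
\end{prop}

\begin{proof}
Let $u_k$ be the Poisson integral of the continuous function
$|p|e^{-k\dist(\cdot,E)}$ on $\T$. Then $u_k\ge0$, and $u_k$ extends
continuously to $\overline\D$ with $u_k=|p|$ on $E$. The function
\[
v:=|p|e^{-NH}-u_k
\]
is continuous and subharmonic in $\D$, because $|p|e^{-NH}$ is the modulus of
an analytic function. At a point $z\in\partial\Omega\cap\D$, with $t=1-|z|$,
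Lemma~\ref{L:Barrier} gives
\[
v(z)\le Ce^{h(t)/t}e^{-N-Nh(t)/t}\le Ce^{-N}.
\]
Every other point of $\partial\Omega$ lies in $E$, and there the upper limit
of $v$ is at most $0$, since $v\le|p|-u_k$. By the maximum principle,
$v\le Ce^{-N}$ in $\Omega$. Finally,
\[
u_k(z)\le\frac2{1-|z|}\int_\T|p|e^{-k\dist(\cdot,E)}\,dm,
\]
and the integral tends to $\int_E|p|\,dm$ as $k\to\infty$, because $E$ is
closed.
\end{proof}

\subsection{Proof of Theorem~\ref{T:Main}}
(a) By Fatou's theorem, and since $m(E)>0$, there is a point $\zeta\in E$ with
$H(r\zeta)\to0$ as $r\to1-$. The radius ending at $\zeta$ lies in $\Omega$, so
the open set
\[
U:=\{z\in\Omega:H(z)<1\}
\]
is non-empty. If $(p_n)_n$ satisfies (i) and (ii) of Definition~\ref{D:KO},
then \eqref{E:Estimate} gives
\[
\limsup_{n\to\infty}|p_n(z)|\le Ce^{-N(1-H(z))},\qquad z\in U,\quad N\ge1.
\]
Letting $N\to\infty$, we see that $p_n\to0$ on $U$. The sequence is locally
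bounded by (i), so $p_n\to0$ in $\D$ by Vitali's theorem.

(b) Fix a dense sequence in $\T$. For $k=1,2,\dots$, take its first point
outside the closure of $\ell_1\cup\dots\cup\ell_{k-1}$. Choose an open
interval $\ell_k$ around this point, disjoint from the earlier intervals and
so short that $|\ell_k|+h(|\ell_k|)\le2^{-k}$. The total length is at most
$1$, so the process never stops, and $\bigcup_k\ell_k$ is dense in $\T$. The
closed set $E=\T\setminus\bigcup_k\ell_k$ therefore has positive measure and
contains no intervals. Its complementary intervals are the $\ell_k$, so
\eqref{E:BC} holds.\qed

\section{Spectral decay on a set without intervals}
\label{S:Fourier}

As in \cite{Khr,Mal}, we pass from uniqueness to spectral decay by duality.
Working with a norm on the Taylor coefficients spares us the moment estimates
of \cite[Section 4.1]{Mal}.

\subsection{The choice of majorant}
Given $(c_n)_n$ as in Theorem~\ref{T:Fourier}, set
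\[
h(t):=\sup_{n\ge1}\min\big(c_n^2,\;tc_n\sqrt n\big).
\]
This function is bounded and non-decreasing. For each $M$ we have
$\limsup_{t\to0+}h(t)\le\sup_{n>M}c_n^2$, so $h(t)\to0$ as $t\to0+$. Moreover,
\[
c_n\sqrt n-nt\le\min\big(c_n^2/t,\;c_n\sqrt n\big)\le h(t)/t.
\]
Put $w_0=1$ and $w_n=\exp(-c_n\sqrt n)$ for $n\ge1$. With $t=1-|z|$, the last
display gives $|z|^n\le e^{-nt}\le w_ne^{h(t)/t}$. Hence every polynomial
$p(z)=\sum_n\alpha_nz^n$ satisfies
\begin{equation}\label{E:Growth}
|p(z)|\le\|p\|\,\lambda_h\Big(\frac1{1-|z|}\Big),
\qquad\text{where }\|p\|:=\sum_nw_n|\alpha_n|.
\end{equation}

\subsection{Proof of Theorem~\ref{T:Fourier}}
Let $E$ be the set provided by Theorem~\ref{T:Main}(b) for this $h$. There is
a constant $K>0$ such that, for all polynomials $p$,
\[
|p(0)|\le\tfrac12\|p\|+K\int_E|p|\,dm.
\]
Otherwise we could find polynomials $p_k$ with $p_k(0)=1$, $\|p_k\|<2$ and
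$\int_E|p_k|\,dm<1/k$. In view of \eqref{E:Growth}, this would contradict
Theorem~\ref{T:Main}(a).

Apply the Hahn-Banach theorem in the direct sum of the weighted space
$\ell^1(w)$ and $L^1(E)$, normed by the right-hand side above. We obtain
numbers $\beta_n$ with $|\beta_n|\le w_n/2$, and a function
$f\in L^\infty(\T)$ vanishing outside $E$, such that
\[
p(0)=\sum_n\alpha_n\beta_n+\int_Ep\overline f\,dm
\]
for every polynomial $p(z)=\sum_n\alpha_nz^n$. The choice $p(z)=z^n$ gives
$|\widehat f(n)|=|\beta_n|\le w_n$ for $n\ge1$. The choice $p=1$ gives
$|\widehat f(0)|=|1-\beta_0|\ge1/2$, so $f$ is non-zero.\qed

\begin{thebibliography}{BBC84}

\bibitem[Aiz93]{Aiz}
L.~Aizenberg, \textit{Carleman's Formulas in Complex Analysis}, Kluwer,
Dordrecht, 1993.

\bibitem[BBC84]{BBC}
R.~Berman, L.~Brown and W.~Cohn, \textit{Cyclic vectors of bounded
characteristic in Bergman spaces}, Michigan Math. J. \textbf{31} (1984),
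295--306.

\bibitem[Khr78]{Khr}
S.~V.~Khrushchev, \textit{The problem of simultaneous approximation and of
removal of the singularities of Cauchy type integrals}, Trudy Mat. Inst.
Steklov. \textbf{130} (1978), 124--195.

\bibitem[Kor75]{Kor}
B.~Korenblum, \textit{An extension of the Nevanlinna theory}, Acta Math.
\textbf{135} (1975), 187--219.

\bibitem[Lim23]{Lim}
A.~Limani, \textit{Shift invariant subspaces in growth spaces and sets of
finite entropy}, arXiv:2304.09081.

\bibitem[Mal25]{Mal}
B.~Malman, \textit{A critical majorant for the Khinchin-Ostrowski property},
arXiv:2506.06911.

\bibitem[Ran95]{Ran}
T.~Ransford, \textit{Potential Theory in the Complex Plane}, Cambridge
University Press, 1995.

\bibitem[Rud87]{Rud}
W.~Rudin, \textit{Real and Complex Analysis}, 3rd ed., McGraw-Hill, 1987.

\end{thebibliography}

\end{document}
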